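\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Approximate definable choices from an explicit polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

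\begin{abstract}
Lerario, Rizzi and Tiberio proved that the projection of a compact semialgebraic set admits an approximate selection whose complexity depends neither on the accuracy nor on the number of variables. We give a one-page proof of this theorem. To each piece of the set we attach one explicit real polynomial, and we select its critical points along the fibers. No infinitesimals and no general position arguments are needed. The selection has finite fibers, and the constant in the theorem can be taken to be six times the combinatorial complexity of the set.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the \emph{quantitative approximate definable choice} theorem of Lerario, Rizzi and Tiberio \cite{LRT}. We first recall the problem and the statements.

Consider a semialgebraic set $S\subset\R^n$, together with a representation
\begin{equation}\label{eq:rep}
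S=\bigcup_{i=1}^a\bigcap_{j=1}^{b_i}\{z\in\R^n\mid \sign(p_{ij}(z))=\sigma_{ij}\},\qquad \sigma_{ij}\in\{0,+1,-1\}.
\end{equation}
As in \cite{LRT}, we write $D(S)=(n,c,d)$, and call this triple a \emph{diagram} of $S$, if there is such a representation with $a\cdot\max_i b_i\leq c$ and with polynomials $p_{ij}$ of degree at most $d$. Let
\[
\pi:\R^n\to\R^\ell
\]
be the projection that keeps the last $\ell$ coordinates. A \emph{definable choice} is a semialgebraic subset of $S$ with exactly one point over each point of $\pi(S)$. The classical constructions of such a set give degree bounds that grow with $n$. The main theorem of \cite{LRT} removes this dependence, at the price of an arbitrarily small error. Below, $\U_\epsilon$ is the closed $\epsilon$--neighbourhood and $\dist_H$ is the Hausdorff distance.

\begin{theoremintro}[Approximate choice for a projection, \cite{LRT}]\label{thm:A}
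Given $c\in\N$, there is $\kappa\in\N$ with the following property. If $1\leq\ell\leq n$, if $S\subset\R^n$ is a compact semialgebraic set with $D(S)=(n,c,d)$, and if $\epsilon>0$, then some closed semialgebraic set $A_\epsilon\subset\R^n$ satisfies:
\begin{enumerate}[(i)]
\item $\dim(A_\epsilon)\leq\ell$;
\item $A_\epsilon\subseteq\U_\epsilon(S)$;
\item $\dist_H(\pi(A_\epsilon),\pi(S))\leq\epsilon$;
\item $D(A_\epsilon)=(n,\kappa,\kappa d)$.
\end{enumerate}
\end{theoremintro}

We prove this with $\kappa=6c$ (see Theorem~\ref{thm:proj}); the constant produced by the argument of \cite{LRT} is exponential in $c$. Passing to a graph, one obtains the second result of \cite{LRT} (see Theorem~\ref{thm:map}). This is the form used in \cite{LRT-Sard} to study the Sard property in infinite dimension. We write $b_0$ for the number of connected components.

\begin{theoremintro}[Approximate choice for a map, \cite{LRT}]\label{thm:B}
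Given $c,d,\ell\in\N$, there is $\beta>1$ with the following property. Suppose that $K\subseteq B_{\R^n}(\rho)$ is closed and semialgebraic, that $F:\R^n\to\R^\ell$ is semialgebraic and locally Lipschitz, and that $D(\mathrm{graph}(F|_K))=(n+\ell,c,d)$. If $0<\epsilon<\rho$, then some closed semialgebraic set $C_\epsilon\subset\R^n$ satisfies:
\begin{enumerate}[(i)]
\item $\dim(C_\epsilon)\leq\ell$;
\item $C_\epsilon\subseteq\U_\epsilon(K)$;
\item $\dist_H(F(C_\epsilon),F(K))\leq\big(2+\Lip(F,B_{\R^n}(2\rho))\big)\,\epsilon$;
\item $b_0(E\cap C_\epsilon)\leq\beta^e$ for every affine subspace $E\subseteq\R^n$ of dimension $e\geq1$.
\end{enumerate}
\end{theoremintro}

With a bound in (iv) that is allowed to depend on $n$, Theorem~\ref{thm:B} goes back to Yomdin and Comte \cite[Thm.\ 4.10 and Ex.\ 4.11]{YC}.

The proof of Theorem~\ref{thm:A} in \cite{LRT}, the only earlier one we know of, has four steps. The set is approximated by a union of closed basic sets. These are put in general position by Mather's theorem on generic projections \cite{Mather}. A construction of Basu and Roy \cite[Props.\ 5.5 and 5.17]{BR} then gives a selection over a field of Puiseux series with three infinitesimals, made of one critical locus for each subset of the inequalities. Finally, a theory of Hausdorff limits for several infinitesimals, extending \cite{BL}, is developed to bring the selection back to $\R^n$. None of these results is used here.

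\subsection{The idea of the proof}
It is enough to treat a set of the form
\[
X=\{p_1=\dots=p_r=0,\ q_1>0,\dots,q_s>0\}.
\]
We attach to it the polynomial
\[
f=\lambda\, q_1\cdots q_s-\mu\,(p_1^2+\dots+p_r^2)-(1+z_1^k+\dots+z_n^k),
\]
where $k$ is even and exceeds the degrees of the first two terms. The part $T$ of $\{f\geq0\}$ on which all the $q_j$ are positive is compact. It approximates $X$ if first $\lambda$, and then $\mu$, are taken large. On each fiber of $\pi|_T$, the maximum of $f$ is an unconstrained local maximum, so there are no boundary strata to consider. The sum of powers forces \emph{every} fiber to contain only finitely many critical points, for \emph{all} values of $\lambda$ and $\mu$, so nothing has to be made generic. The selection is the set of these critical points.

\subsection{Related constructions}
Each term of $f$ is a known device. Products of inequalities and sums of squares of equations are used to build approximating sets already by Milnor \cite{Milnor}, and the term with $\mu$ is the quadratic penalty of constrained optimization. Adding a dominant sum of even powers, to get finitely many critical points, is standard in algorithmic real geometry \cite[Ch.\ 12]{BPR}. It was used for polynomial optimization by Hanzon and Jibetean \cite{HJ}, and such a sum also enters the construction of \cite{BR}.

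Selecting critical points along the fibers is the principle behind \cite{BR,LRT}. For algebraic sets, Basu and Lerario \cite{BL}, following Barone and Basu \cite{BB}, obtain Hausdorff approximations from the partial derivatives of one deformed polynomial, in generic coordinates. Recently, Tang and Li \cite[App.\ A.3]{TL} used minimization on fibers, with auxiliary variables and Sard's theorem, to estimate volumes of polynomial images. Our contribution is the observation that the three terms, combined in $f$, perform the approximation and the selection at once, directly over $\R$.

\section{Preliminaries from semialgebraic geometry}

\subsection{Semialgebraic sets and their pieces}
Throughout, $n,\ell,c,d$ are positive integers, and $B_{\R^n}(\rho)$ is the closed Euclidean ball of radius $\rho$ about the origin. We set $\U_\epsilon(X)=\{z\mid\dist(z,X)\leq\epsilon\}$. The inequality $\dist_H(X,Y)\leq\epsilon$ means that $X\subseteq\U_\epsilon(Y)$ and $Y\subseteq\U_\epsilon(X)$.

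We call the $a$ intersections in \eqref{eq:rep} the \emph{pieces} of $S$. Put $b=\max_i b_i$. After replacing some polynomials by their negatives, every piece takes the form
\begin{equation}\label{eq:piece}
X=\{p_1=\dots=p_r=0,\ q_1>0,\dots,q_s>0\},\qquad r+s\leq b,\quad \deg p_j,\ \deg q_j\leq d.
\end{equation}
The cases $r=0$ and $s=0$ are allowed: empty sums are $0$ and empty products are $1$.

\subsection{Three standard facts}
Only the first two are needed for Theorem~\ref{thm:A}.

\subsubsection{Dimension}\label{sec:dim}
Let $X$ be a semialgebraic set and $g$ a coordinate projection. Then $g(X)$ is semialgebraic and $\dim g(X)\leq\dim X$, with equality if all fibers of $g|_X$ are finite. See \cite[Ch.\ 2, and Ch.\ 4, Cor.\ 1.6]{vdD}.

\subsubsection{Equations with a dominant power}
The next lemma is well known. We include the proof.

\begin{lemma}\label{lem:finite}
If $h_1,\dots,h_m\in\R[x_1,\dots,x_m]$ have degree less than $\nu$, then the set
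\[
Z=\{x\in\R^m\mid x_i^\nu=h_i(x)\text{ for }i=1,\dots,m\}
\]
has at most $\nu^m$ points.
\end{lemma}

\begin{proof}
A monomial divisible by some $x_i^\nu$ agrees on $Z$ with a polynomial of smaller degree. By induction on the degree, every polynomial agrees on $Z$ with a linear combination of the $\nu^m$ monomials whose exponents are all less than $\nu$. Since a polynomial can take arbitrarily prescribed values on a finite set, $Z$ cannot contain $\nu^m+1$ points.
\end{proof}

\subsubsection{Connected components}
By Milnor's bound \cite[Thm.\ 2]{Milnor}, a subset of $\R^m$ defined by polynomial equations of degree at most $\nu$ has at most $\nu(2\nu-1)^{m-1}\leq(2\nu)^m$ connected components. The piece \eqref{eq:piece} is the projection of the algebraic set
\[
\{(z,u)\in\R^{n+s}\mid p_1(z)=\dots=p_r(z)=0,\ u_1^2q_1(z)=\dots=u_s^2q_s(z)=1\}.
\]
Summing over the pieces, we get
\begin{equation}\label{eq:milnor}
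D(S)=(n,c,d)\quad\Longrightarrow\quad b_0(S)\leq c\,(2d+4)^{n+c}.
\end{equation}

\section{Construction of the approximate choices}

\subsection{The polynomial attached to a piece}
We write points of $\R^n$ as $z=(x,y)\in\R^{n-\ell}\times\R^\ell$, so that $\pi(z)=y$. The gradient in the variables $x$ is denoted by $\nabla_x$; if $\ell=n$, it is the zero vector of $\R^0$.

\begin{construction}\label{con}
Let $X\subset\R^n$ be a nonempty set of the form \eqref{eq:piece}, with $b\geq1$, and put $k=2bd+2$. For real numbers $\lambda,\mu>0$ define
\begin{equation}\label{eq:f}
g=\lambda\prod_{j=1}^s q_j-\mu\sum_{j=1}^r p_j^2,\qquad\qquad f=g-1-\sum_{i=1}^n z_i^k .
\end{equation}
Note that $k$ is even and $\deg g\leq 2bd<k$. Set
\[
T=\{q_1\geq0,\dots,q_s\geq0,\ f\geq0\},\qquad\qquad A=T\cap\{\nabla_xf=0\}.
\]
\end{construction}

The following proposition contains the whole argument.

\begin{proposition}\label{prop}
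Let $\Omega$ be the open set $\{q_1>0,\dots,q_s>0\}$. For all $\lambda,\mu>0$:
\begin{enumerate}[(i)]
\item $T$ and $A$ are compact, and $T=\Omega\cap\{f\geq0\}$;
\item $\pi(A)=\pi(T)$;
\item every fiber of $\pi|_A$ is finite.
\end{enumerate}
Moreover, given a compact set $N\subseteq X$ and $\epsilon>0$, one can choose $\lambda$ and $\mu$ so that
\begin{enumerate}[label=(\roman*),start=4]
\item $N\subseteq\Int(T)$ and $T\subseteq\U_\epsilon(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Both sets are closed. They are bounded because $f(z)\to-\infty$ as $\|z\|\to\infty$. If $f(z)\geq0$, then $\lambda\prod_j q_j(z)\geq1$, so no $q_j$ vanishes on $T$.

(ii) Given $y\in\pi(T)$, let $z$ maximize $f$ on the compact set $T\cap\pi^{-1}(y)$. By (i), we have $f<0\leq f(z)$ on $\Omega\setminus T$. Thus $z$ maximizes $f$ on $\Omega\cap\pi^{-1}(y)$, which is open in $\pi^{-1}(y)$. Hence $\nabla_xf(z)=0$, that is, $z\in A$.

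(iii) For fixed $y$, the equation $\nabla_xf(x,y)=0$ reads
\[
x_i^{k-1}=\frac1k\,\frac{\partial g}{\partial x_i}(x,y),\qquad i=1,\dots,n-\ell .
\]
The right-hand sides have degree less than $k-1$ in $x$, so Lemma~\ref{lem:finite} applies.

(iv) On the compact set $N$, the $p_j$ vanish and $\prod_jq_j$ is positive. We can therefore fix $\lambda$ so large that $f>0$ on $N$, whatever the value of $\mu$. Then $N\subseteq\Omega\cap\{f>0\}\subseteq\Int(T)$.

As $\mu$ increases, the sets $T=T_\mu$ decrease. A point common to all of them lies in $\Omega$ and satisfies $\sum_jp_j^2=0$, so it belongs to $X$. Thus the nested compact sets $T_\mu\cap\{z\mid\dist(z,X)\geq\epsilon\}$ have empty intersection, and one of them is empty.
\end{proof}

\subsection{The choice for a projection}
Taking the union over the pieces gives the next statement, which contains Theorem~\ref{thm:A}. The set $S$ need not be closed.

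\begin{theorem}\label{thm:proj}
Let $1\leq\ell\leq n$, let $S\subset\R^n$ be a bounded semialgebraic set with $D(S)=(n,c,d)$, and let $\epsilon>0$. There is a compact semialgebraic set $A_\epsilon\subset\R^n$ such that:
\begin{enumerate}[(i)]
\item every fiber of $\pi|_{A_\epsilon}$ is finite, and $\dim(A_\epsilon)\leq\ell$;
\item $A_\epsilon\subseteq\U_\epsilon(S)$;
\item $\dist_H(\pi(A_\epsilon),\pi(S))\leq\epsilon$;
\item $D(A_\epsilon)=(n,6c,6cd)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $S$ is empty, take $A_\epsilon=S$. Otherwise, discard the empty pieces and write $S=X_1\cup\dots\cup X_a$, with each $X_i$ as in \eqref{eq:piece} and $ab\leq c$. Since $X_i$ is bounded, it has a finite subset $N_i$ with $X_i\subseteq\U_\epsilon(N_i)$. Apply Construction~\ref{con} to $X_i$, with the parameters that Proposition~\ref{prop}(iv) provides for $N_i$ and $\epsilon$. This gives compact sets $A_i\subseteq T_i$, and we put
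\[
A_\epsilon=A_1\cup\dots\cup A_a .
\]
\begin{enumerate}[(i)]
\item The fibers are finite by Proposition~\ref{prop}(iii). Hence $\dim(A_\epsilon)=\dim\pi(A_\epsilon)\leq\ell$, by Section~\ref{sec:dim}.

\item We have $A_i\subseteq T_i\subseteq\U_\epsilon(X_i)\subseteq\U_\epsilon(S)$.

\item Since $\pi$ is $1$-Lipschitz, (ii) gives $\pi(A_\epsilon)\subseteq\U_\epsilon(\pi(S))$. Conversely, by Proposition~\ref{prop}(iv) and (ii),
\[
\pi(X_i)\subseteq\U_\epsilon(\pi(N_i))\subseteq\U_\epsilon(\pi(T_i))=\U_\epsilon(\pi(A_i))\qquad\text{for every }i.
\]

\item By Proposition~\ref{prop}(i), each $A_i$ has the form
\[
\bigcup_{\sigma\in\{0,+1\}}\big\{q_1>0,\dots,q_s>0,\ \sign(f)=\sigma,\ \|\nabla_xf\|^2=0\big\}.
\]
So $A_\epsilon$ has $2a$ pieces, each given by at most $b+2$ polynomials of degree at most $2(k-1)=4bd+2$. Finally, $2a(b+2)\leq6ab\leq6c$ and $4bd+2\leq6cd$.\qedhere
\end{enumerate}
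\end{proof}

\begin{remark}[Covering the whole projection]
If $S$ is compact, a different choice of the sets $N_i$ gives in addition $\pi(S)\subseteq\pi(A_\epsilon)$, now with $D(A_\epsilon)=(n,6c\,3^c,6cd)$. This is not needed elsewhere in the paper.

Split $S$ into at most $3^c$ nonempty pieces $X_1,X_2,\dots$ by prescribing the signs of all the polynomials in \eqref{eq:rep}, of which there are at most $c$. Order the pieces so that the number of nonzero signs does not decrease. A point of $\overline{X_i}\setminus X_i$ lies in $S$ and has fewer nonzero signs, so each union $X_1\cup\dots\cup X_i$ is compact. Apply Proposition~\ref{prop} to the pieces in turn, with
\[
N_i=(X_1\cup\dots\cup X_i)\setminus\big(\Int(T_1)\cup\dots\cup\Int(T_{i-1})\big).
\]
By induction, $N_i$ is a compact subset of $X_i$, and the interiors of $T_1,\dots,T_i$ cover $X_1\cup\dots\cup X_i$. Hence $\pi(S)\subseteq\bigcup_i\pi(T_i)=\pi(A_\epsilon)$. The other properties are checked as above, with $a\leq3^c$ and $b\leq c$.
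\end{remark}

\subsection{The choice for a semialgebraic map}
It remains to deduce Theorem~\ref{thm:B}. The deduction is that of \cite{LRT}; we include it for completeness and to record the constant.

\begin{theorem}\label{thm:map}
Theorem~\ref{thm:B} holds with $\beta=6c\,(12cd+4)^{1+\ell+6c}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:proj} to the compact set $S=\mathrm{graph}(F|_K)\subset\R^n\times\R^\ell$, for which $\pi(S)=F(K)$. Let $C_\epsilon$ be the projection of $A_\epsilon$ to $\R^n$. It is compact and semialgebraic. Put $L=\Lip(F,B_{\R^n}(2\rho))$.

Let $(x,y)\in A_\epsilon$. Since $A_\epsilon\subseteq\U_\epsilon(S)$ and $S$ is compact, there is $w\in K$ with
\begin{equation}\label{eq:w}
\|x-w\|\leq\epsilon,\qquad\|y-F(w)\|\leq\epsilon,\qquad\|F(x)-F(w)\|\leq L\epsilon .
\end{equation}
The third inequality follows from the first, because $\epsilon<\rho$ gives $x,w\in B_{\R^n}(2\rho)$.
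\begin{enumerate}[(i)]
\item By Section~\ref{sec:dim}, $\dim(C_\epsilon)\leq\dim(A_\epsilon)\leq\ell$.

\item This is the first inequality in \eqref{eq:w}.

\item The third inequality in \eqref{eq:w} gives $F(C_\epsilon)\subseteq\U_{L\epsilon}(F(K))$. Conversely, let $v\in K$. By Theorem~\ref{thm:proj}(iii) and compactness, there is $(x,y)\in A_\epsilon$ with $\|F(v)-y\|\leq\epsilon$. Then $x\in C_\epsilon$, and \eqref{eq:w} gives $\|F(v)-F(x)\|\leq(2+L)\epsilon$.

\item The set $E\cap C_\epsilon$ is the projection of $(E\times\R^\ell)\cap A_\epsilon$. In affine coordinates on $E\times\R^\ell$, the latter set has diagram $(e+\ell,6c,6cd)$. Since $e\geq1$, \eqref{eq:milnor} gives
\[
b_0(E\cap C_\epsilon)\leq b_0\big((E\times\R^\ell)\cap A_\epsilon\big)\leq6c\,(12cd+4)^{e+\ell+6c}\leq\beta^e.\qedhere
\]
\end{enumerate}
\end{proof}

\end{document}
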